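\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\At}{A_{\theta}}
\newcommand{\Ats}{A_{\theta}^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Index}{\operatorname{Index}}

\begin{document}

\title{A Riemann--Roch theorem for variable complex structures\\ on the noncommutative two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
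\maketitle

\begin{abstract}
We study Dolbeault operators on the noncommutative two torus whose modulus is an operator with spectrum in a half plane. For every vector bundle, holomorphic structure and choice of metrics, we show that the constant heat coefficients of the two Dolbeault Laplacians are separately equal to plus and minus one half of the index. The condition on the modulus is sharp. We deduce a formula for the constant heat coefficient of every selfadjoint second order operator with positive definite principal symbol. We then prove the Gauss--Bonnet conjecture of D\c{a}browski and Sitarz for all oriented frames, and show that it fails without orientation. Finally, for the Laplace--Beltrami operator that Ha and Ponge attach to an arbitrary Riemannian metric, we compute $\zeta(0)+1$. It is never positive, and it vanishes if and only if the entries of the metric commute.
\end{abstract}

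\tableofcontents

\section{Introduction}

Consider a hermitian holomorphic vector bundle $E$ of rank $r$ over a compact Riemann surface $M$ with a conformal metric. Write $\Delta_0$ and $\Delta_1$ for the two Laplacians of its Dolbeault complex, and $B_2(\Delta_i)$ for the constant term of $\Tr e^{-t\Delta_i}$ as $t\to0^+$. The local formulas for heat coefficients \cite{G} give
\begin{equation}\label{classical}
B_2(\Delta_0)=\frac12\deg E+\frac r6\chi(M),\qquad
B_2(\Delta_1)=-\frac12\deg E-\frac r3\chi(M).
\end{equation}
The difference of these identities is the Riemann--Roch formula. The first one, for the trivial line bundle, is the spectral form of the Gauss--Bonnet theorem. The difference is stable under all elliptic deformations because it is an index. Index theory does not give the stability of the individual terms.

Khalkhali and Moatadelro \cite[Theorem 4.1]{KM} proved by a symbol computation that $B_2(\Delta_0)-B_2(\Delta_1)=0$ on the noncommutative two torus $\At$. Their setting is the trivial line bundle, with a Weyl factor and the operator $\delta_1+\bar\tau\delta_2+w$, where $\tau$ and $w$ are complex numbers. They also found the index for one nontrivial bundle.

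In this paper we prove both identities (\ref{classical}) for $\At$, with no translation invariance. Let $E$ be any finitely generated projective module and let
\[
D=a(\nabla_1+T\nabla_2+w),
\]
where $a$, $T$, $w$ are multiplication operators, $a$ is invertible, and the spectrum of $T$ lies in the upper half plane. No commutation relations among $a,T,w$ and their adjoints are assumed. Theorem \ref{main} states that
\begin{equation}\label{intromain}
B_2(D^*D)=-B_2(DD^*)=\frac12\deg E .
\end{equation}
If instead $D$ is elliptic and the spectrum of $T$ meets both half planes, then $B_2(D^*D)$ takes every real value as $w$ varies (Theorem \ref{converse}). The idea of the proof is that the variation of $B_2$ is a noncommutative residue whose integrand extends holomorphically to a half plane, so that it vanishes by Cauchy's theorem.

The freedom in $T$ is what gives (\ref{intromain}) its applications. Every selfadjoint second order operator with positive definite principal symbol differs from some $D^*D$ by a potential, and this determines its $B_2$ term (Theorem \ref{second}). We also obtain the exact Gauss--Bonnet theorem for the Dirac operators of oriented frames (Theorem \ref{dirac}). For the Laplace--Beltrami operator of an arbitrary Riemannian metric $g$ we find (Theorems \ref{defect} and \ref{GB})
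\[
\zeta_g(0)+1\le0,\qquad\text{with equality if and only if the entries $g_{ij}$ commute.}
\]
Every negative value occurs. There is, however, exactly one volume density for $g$, up to scale, for which the Gauss--Bonnet theorem holds. These results concern integrated coefficients. For the local densities we extend the invariance property found in \cite{KM}, but we do not obtain a closed formula when $T$ is variable.

The subject begins with the Gauss--Bonnet theorem of Connes and Tretkoff \cite{CT}, its extension to all constant moduli in \cite{FK}, and the computation of the scalar curvature in \cite{CM,FK2}. The index formula contained in (\ref{intromain}) is not new. It follows from Connes' index theorem \cite{C0}; see \cite{PS,Pol} for holomorphic bundles and \cite{MR} for higher dimensions. For constant moduli, Lesch and Moscovici \cite{LM} computed the heat coefficients on Heisenberg modules with their standard holomorphic structures, and Fathizadeh, Luef and Tao \cite{FLT} gave a local index formula with twisting by an idempotent.

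Beyond constant moduli, D\c{a}browski and Sitarz \cite{DS1} verified the Gauss--Bonnet theorem to second order in a perturbation of the frame and conjectured that it holds exactly. They treated an asymmetric torus in \cite{DS2}. Ghorbanpour and Khalkhali \cite{GK} proved the theorem for metrics whose entries are functions of a single selfadjoint element. The Laplace--Beltrami operator of a general metric was constructed by Ha and Ponge \cite{HP}, building on Rosenberg's notion of metric \cite{Ro}. An extension of the Connes--Tretkoff theorem to general metrics is announced in \cite{LP}; Theorem \ref{GB} shows that it cannot take the form $\zeta_g(0)+1=0$. The Gauss--Bonnet results of \cite{PSh} concern the curvature of Rosenberg's connection, which is defined algebraically rather than spectrally.

\section{Variable complex structures on the irrational rotation algebra}\label{setup}

Fix an irrational $\theta$. Let $U,V$ be the unitary generators of $\At$, with $VU=e^{2\pi i\theta}UV$, and put $u_n=U^{n_1}V^{n_2}$ for $n\in\Z^2$. The smooth algebra $\Ats$ consists of the series in the $u_n$ with rapidly decreasing coefficients. The trace $\tau_0$ picks out the coefficient of $u_0$, and the derivations are given by $\delta_j(u_n)=n_ju_n$. Thus $\tau_0\circ\delta_j=0$ and $\delta_j(a)^*=-\delta_j(a^*)$. The $u_n$ are an orthonormal basis of $\cH_0=L^2(\At,\tau_0)$. We write $\|a\|_2^2=\tau_0(a^*a)$, and $L_a$, $R_a$ for left and right multiplication.

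The coefficients of our operators are taken from an algebra $\cA$ of operators on $\cH_0$, which may be either of the following.
\begin{itemize}
\item[(I)] $\cA=\Ats$, acting by left multiplication, with $\theta$ any irrational number.
\item[(II)] $\cA$ consists of the rapidly convergent series $\sum c_{m,l}L_{u_m}R_{u_l}$, and $\theta$ is Diophantine: there are $c,r>0$ with $\operatorname{dist}(j\theta,\Z)\ge c|j|^{-r}$ for all integers $j\ne0$.
\end{itemize}
Since $\At^{\rm op}\cong A_{-\theta}$, case (I) also covers operators on free modules whose coefficients all act on the right. Case (II) allows a metric on a bundle to act on one side while the geometry of the base acts on the other. For the role of the Diophantine condition in heat expansions see \cite{GIV}.

In case (II), $\cA$ is a smooth noncommutative four torus. Its $C^*$-algebra $\At\otimes\At^{\rm op}$ is simple and therefore acts faithfully. So in both cases $M_N(\cA)$ is a Fr\'echet $*$-algebra, closed under holomorphic functional calculus, with simple norm closure. It carries the derivations $\delta_j(a)=[\delta_j,a]$ and a faithful invariant trace, again denoted by $\tau_0$, namely the sum of the constant coefficients of the diagonal entries.

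A vector bundle is a module $E=e(\Ats)^N$, where $e\in M_N(\Ats)$ is a nonzero projection. We set
\[
\cH_E=e\cH_0^N,\qquad \cB=eM_N(\cA)e,\qquad \nabla_j=e\delta_j,\qquad \Box_E=\nabla_1^2+\nabla_2^2 .
\]
The unit of $\cB$ is $e$, and its center is $\C e$ by simplicity. The $\nabla_j$ are symmetric, $[\nabla_j,\cB]\subset\cB$, and $[\nabla_1,\nabla_2]=e[\delta_1(e),\delta_2(e)]$. The degree of $E$ is its Chern number \cite{C0}, with the sign convention
\[
\deg E=-2\pi i\,\tau_0\big(e[\delta_1(e),\delta_2(e)]\big).
\]
The complementary bundle, defined by $1-e$, is denoted by $E'$ and its connection by $\nabla'$. On $E\oplus E'$ one has
\begin{equation}\label{omega}
\nabla_j\oplus\nabla_j'=\delta_j+\omega_j,\qquad \omega_j=(2e-1)\delta_j(e).
\end{equation}

A differential operator on $E$ is a polynomial expression in $\nabla_1,\nabla_2$ with coefficients in $\cB$. Products and formal adjoints are computed with the rules above. A first order operator $D=a_1\nabla_1+a_2\nabla_2+a_0$ is elliptic if its principal symbol $d(\xi)=a_1\xi_1+a_2\xi_2$ is invertible in $\cB$ for $\xi\in\R^2\setminus0$. Equivalently,
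\begin{equation}\label{normal}
D=a(\nabla_1+T\nabla_2+w),\qquad a,T,w\in\cB,
\end{equation}
where $a$ is invertible and $T$ has no real spectrum. We call $T$ the \emph{modulus} of $D$.

\begin{definition}
The operator (\ref{normal}) is a Cauchy--Riemann operator if the spectrum of $T$ lies in one of the two open half planes $\epsilon\operatorname{Im}z>0$, $\epsilon=\pm1$. The sign $\epsilon$ is its orientation. Its Laplacians are $\Delta_0=D^*D$ and $\Delta_1=DD^*$.
\end{definition}

The modulus of $D^*$ is $(a^*)^{-1}T^*a^*$, so $D^*$ is a Cauchy--Riemann operator of the opposite orientation.

Changes of metric are already included in the definition. Let $k_0,k_1\in\cB$ be positive and invertible, and give the source and the target of $D$ the inner products $\langle k_0^{-2}\cdot,\cdot\rangle$ and $\langle k_1^{2}\cdot,\cdot\rangle$. Then $D$ becomes unitarily equivalent to the operator $k_1Dk_0$ on $\cH_E$, whose modulus is $k_0^{-1}Tk_0$. In particular, no change of Weyl factor or hermitian metric turns a nonscalar modulus into a scalar one.

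The two Laplacians in \cite[Theorem 4.1]{KM} are the operators $D^*D$ for $e=1$ and $D=(\delta_1+\bar\tau\delta_2-w)k$, respectively $D=k(\delta_1+\bar\tau\delta_2-w)$, with $\tau,w\in\C$.

\section{Heat coefficients and Connes' pseudodifferential calculus}

We call a second order differential operator $P$ on $E$ \emph{positively elliptic} if it is formally selfadjoint and its principal symbol $p_2(\xi)$ is positive and invertible in $\cB$ for $\xi\ne0$. The methods of this section are standard \cite{C0,CT,G,LM,W}. We give proofs because we need general principal symbols and both choices of $\cA$.

\subsection{The heat expansion}

On a free module, the operator $\sum c_\alpha\delta^\alpha$ has symbol $\sum c_\alpha\xi^\alpha$. Composition corresponds to the product
\[
q\#q'=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha(q)\,\delta^\alpha(q').
\]
For $P$ positively elliptic on $E$, let $\widetilde P=P\oplus\Box_{E'}$. This is a positively elliptic operator on the free module. Let $\tilde p$ be its symbol and $\tilde p_2=p_2+(1-e)|\xi|^2$ its principal symbol. Give $\xi$ degree one and $\lambda$ degree two. The usual recursion produces a two-sided formal $\#$-inverse $b=b_0+b_1+\cdots$ of $\tilde p-\lambda$, in which $b_j(\xi,\lambda)$ has degree $-2-j$. Here $b_0=(\tilde p_2-\lambda)^{-1}$, each $b_j$ is a finite sum of products of copies of $b_0$ and polynomials in $\xi$, and $b_j(-\xi,\lambda)=(-1)^jb_j(\xi,\lambda)$. Define
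\[
\cR(P)=e\Big(\int_{\R^2}b_2(\xi,-1)\,d\xi\Big)e,\qquad B_2(P)=\tau_0(\cR(P)).
\]

\begin{lemma}\label{heat}
The operator $P$ is essentially selfadjoint and bounded below, with compact resolvent. For every $a\in\cB$ there is a constant $B_0(a,P)$ such that
\[
\Tr(ae^{-tP})=B_0(a,P)\,t^{-1}+\tau_0(a\cR(P))+O(t^{1/2})\qquad(t\to0^+).
\]
\end{lemma}

\begin{proof}
It is enough to treat $\widetilde P$, since $\Tr(ae^{-tP})=\Tr(ae^{-t\widetilde P})$. For a symbol $q$ and $v\in\C^N$ put $\Op(q)(u_n\otimes v)=q(n)(u_n\otimes v)$. The Leibniz rule gives
\begin{equation}\label{param}
(\widetilde P-\lambda)\Op(b_0+b_1+b_2)=1+\Op(\rho),
\end{equation}
where $\rho$ is a sum of terms of degrees $-3$ and $-4$. On the region $\Lambda=\{|\lambda|\ge1,\ |\arg\lambda|\ge\pi/4\}$, every seminorm of $\rho(\xi,\lambda)$ is therefore $O((|\xi|+|\lambda|^{1/2})^{-3})$.

Expanding $q$ in the unitary monomials of $\cA$ writes $\Op(q)$ as a rapidly convergent sum of monomials times Fourier multipliers. It follows that $\|\Op(\rho)\|=O(|\lambda|^{-3/2})$, and that $\Op(b_j)$ maps $\cH_0^N$ into the Sobolev space $H^2=\operatorname{Dom}(\delta_1^2+\delta_2^2)$. Hence $\widetilde P-\lambda$ maps $H^2$ onto $\cH_0^N$ for large $\lambda\in\Lambda$. Being symmetric, $\widetilde P$ is selfadjoint on $H^2$ and bounded below, and the smooth vectors form a core. Its resolvent is Hilbert--Schmidt, so $e^{-t\widetilde P}$ is of trace class.

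Let $C=\partial\Lambda$, oriented clockwise around $[0,\infty)$. For small $t$,
\[
e^{-t\widetilde P}=\frac1{2\pi i}\int_{t^{-1}C}e^{-t\lambda}(\widetilde P-\lambda)^{-1}d\lambda .
\]
Insert (\ref{param}) and compute the trace in the basis $u_n\otimes v$. The diagonal entries of $a(\widetilde P-\lambda)^{-1}\Op(\rho)$ are $O(|\lambda|^{-1}(|n|+|\lambda|^{1/2})^{-3})$. Their sum is $O(|\lambda|^{-3/2})$, which contributes $O(t^{1/2})$ to the trace. The term $b_j$ contributes the operator with symbol $t^{j/2}af_j(\sqrt t\,\xi)$, where
\[
f_j(\xi)=\frac1{2\pi i}\int_Ce^{-\lambda}b_j(\xi,\lambda)\,d\lambda .
\]
Shifting the contour to the right by a small multiple of $|\xi|^2$ shows that $f_j$ is a Schwartz function.

For any $\cA$-valued Schwartz function $f$ we have
\begin{equation}\label{poisson}
\sum_n\langle f(\sqrt t\,n)u_n,u_n\rangle=t^{-1}\int\tau_0(f(\xi))\,d\xi+O(t^\infty).
\end{equation}
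In case (I) the summand is $\tau_0(f(\sqrt t\,n))$, and this is Poisson summation. In case (II) only the monomials $L_{u_m}R_{u_m^*}$ have diagonal entries, and these equal $e^{2\pi i\theta m'\cdot n}$ with $m'=(m_2,-m_1)$. If $\phi_m$ is the coefficient of this monomial in $f$, its contribution is $t^{-1}\sum_{l\in\Z^2}\widehat\phi_m((l-\theta m')/\sqrt t)$. For $m\neq0$ we have $|l-\theta m'|\ge c|m|^{-r}$, while $\widehat\phi_m(x)$ decreases rapidly in $(m,x)$. So the terms with $m\ne0$ add up to $O(t^\infty)$, and (\ref{poisson}) follows.

The function $f_1$ is odd and has integral zero. Finally, $\int b_2(\xi,\lambda)\,d\xi$ is holomorphic for $\lambda\notin[0,\infty)$, and by homogeneity it equals $(-\lambda)^{-1}\int b_2(\xi,-1)\,d\xi$. Thus $\int f_2\,d\xi=\int b_2(\xi,-1)\,d\xi$.
\end{proof}

By the lemma, $\cR$ and $B_2$ are additive under direct sums, and $B_2$ is real and depends only on the spectrum. If $P\ge0$, the Mellin transform gives $B_2(P)=\zeta_P(0)+\dim\ker P$. For an elliptic first order operator $D$, the McKean--Singer formula gives
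\begin{equation}\label{MS}
\Index D=B_2(D^*D)-B_2(DD^*).
\end{equation}

\begin{lemma}\label{bochner}
One has $B_2(\Box_E)=0$.
\end{lemma}

\begin{proof}
By (\ref{omega}), $\widetilde\Box_E=\sum_j(\delta_j+\omega_j)^2$. Put $s_{jl}=\omega_j\omega_l+\delta_j(\omega_l)$. At $\lambda=-1$ the recursion gives
\[
b_0=(1+|\xi|^2)^{-1},\qquad b_1=-2b_0^2\sum_j\xi_j\omega_j,\qquad
b_2=-b_0^2\sum_js_{jj}+4b_0^3\sum_{j,l}\xi_j\xi_ls_{jl}.
\]
Since $\int b_0^2\,d\xi=4\int\xi_j^2b_0^3\,d\xi=\pi$ and $\int\xi_1\xi_2b_0^3\,d\xi=0$, the integral of $b_2$ vanishes.
\end{proof}

\subsection{The variation of $B_2$}

Let $\Psi$ be the algebra, under $\#$, of formal series $q=q_m+q_{m-1}+\cdots$, where $q_j:\R^2\setminus0\to M_N(\cA)$ is smooth and positively homogeneous of degree $j\in\Z$. We identify differential operators with their symbols and often omit the sign $\#$. An elliptic operator on the free module is invertible in $\Psi$, and inverses under the sign $\res$ are always taken in $\Psi$. The noncommutative residue \cite{W,FW} is
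\[
\res(q)=\int_{S^1}\tau_0(q_{-2}),
\]
where $S^1$ carries arc length.

Moving the $\delta_j$ by invariance of the trace, and the $\xi$-derivatives by the Leibniz rule, we get
\begin{equation}\label{cyclic}
\tau_0(\partial_\xi^\alpha q\;\delta^\alpha q')=(-1)^{|\alpha|}\tau_0(\partial_\xi^\alpha\delta^\alpha q\;q')\equiv\tau_0(\partial_\xi^\alpha q'\;\delta^\alpha q)
\end{equation}
for homogeneous $q,q'$, modulo the $\xi$-divergence of a homogeneous vector field. A field of degree $-1$ has the same flux through all circles about the origin, so its divergence has integral zero over $S^1$. Thus $\res$ is a trace on $\Psi$.

\begin{lemma}\label{variation}
Let $P_s$ be positively elliptic operators on a free module, with coefficients depending smoothly on $s$. Then
\[
\frac d{ds}B_2(P_s)=-\frac12\res(\dot P_sP_s^{-1}).
\]
\end{lemma}

\begin{proof}
Let $p$ be the symbol of $P_s$. We have $\dot b=-b\#\dot p\#b$ and $\partial_\lambda b=b\#b$. Let $F(\xi,\lambda)$ be the component of degree $-2$ of $\tau_0(\dot p\#b)$. Identity (\ref{cyclic}) also holds with the parameter $\lambda$. It shows that $\tau_0(\dot b_2)$ and $-\partial_\lambda F$ differ by the divergence of a field of degree $-3$. At $\lambda=-1$ this field is smooth and $O(|\xi|^{-3})$, so its divergence has integral zero.

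Euler's identity for $F$ reads $\operatorname{div}_\xi(\xi F)=-2\lambda\partial_\lambda F$. Therefore
\[
\frac d{ds}B_2(P_s)=-\frac12\int_{\R^2}\operatorname{div}_\xi\big(\xi F(\xi,-1)\big)\,d\xi
=-\frac12\lim_{R\to\infty}\int_{S^1}F(\xi,-R^{-2})=-\frac12\int_{S^1}F(\xi,0).
\]
At $\lambda=0$ the series $b$ is the inverse of $p$ in $\Psi$, and the lemma follows.
\end{proof}

Let $P$ be positively elliptic on $E$ and let $\Phi=\Phi^*\in\cB$. Applied to $\widetilde P+s\Phi$, the lemma gives
\begin{equation}\label{potential}
B_2(P+\Phi)=B_2(P)-\pi\tau_0(\Phi G),\qquad G=\frac1{2\pi}\int_{S^1}p_2(\xi)^{-1}.
\end{equation}

\section{The computation of $B_2(\Delta_0)$ and $B_2(\Delta_1)$}

\subsection{Cauchy--Riemann operators}

The half plane condition enters through the following lemma.

\begin{lemma}\label{key}
Let $D$ be a Cauchy--Riemann operator on a free module. Then $\res(YD^{-1})=0$ for every differential operator $Y$.
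\end{lemma}

\begin{proof}
Write $D=a_1\delta_1+a_2\delta_2+a_0$. The components of $q=D^{-1}$ are given by
\[
q_{-1}=d^{-1},\qquad q_{-j-1}=-d^{-1}\big(a_0q_{-j}+a_1\delta_1(q_{-j})+a_2\delta_2(q_{-j})\big).
\]
We have $\delta_l(d^{-1})=-d^{-1}\delta_l(d)d^{-1}$, and the symbol of $Y$ is a polynomial. Hence $(Y\#q)_{-2}$ is a finite sum of products of homogeneous polynomials and copies of $d(\xi)^{-1}$, each product having total degree $-2$. Its trace $F(\xi)$ is therefore holomorphic on the open set of $\xi\in\C^2$ where $d(\xi)$ is invertible. Moreover $F(z\xi)=z^{-2}F(\xi)$ for all $z\in\C\setminus0$. The substitution $x=\xi_1/\xi_2$ gives
\begin{equation}\label{line}
\int_{S^1}F=2\int_{\R}F(x,1)\,dx .
\end{equation}
Now $d(x,1)=a_1(x+T)$ is invertible on the closed half plane $\epsilon\operatorname{Im}x\ge0$, so $F(x,1)$ is holomorphic there. At infinity $F(x,1)=x^{-2}F(1,1/x)=O(|x|^{-2})$. By Cauchy's theorem the integral is zero.
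\end{proof}

Let $D_s$ be any smooth family of elliptic first order operators on $E$. Fix a sign $\epsilon$ and put $\widetilde D_s=D_s\oplus(\nabla'_1+\epsilon i\nabla'_2)$. The second summand does not depend on $s$. Apply Lemma \ref{variation} to $\widetilde D_s^*\widetilde D_s$ and to $\widetilde D_s\widetilde D_s^*$. Since $\res$ is a trace, we obtain
\begin{equation}\label{varD}
\frac d{ds}B_2(D_s^*D_s)=\frac d{ds}B_2(D_sD_s^*)
=-\frac12\res\big(\dot D_s\widetilde D_s^{-1}\big)-\frac12\res\big(\dot D_s^*(\widetilde D_s^*)^{-1}\big),
\end{equation}
where $\dot D_s$ is extended by zero on $E'$. If all the $D_s$ are Cauchy--Riemann operators of orientation $\epsilon$, then $\widetilde D_s$ and $\widetilde D_s^*$ are Cauchy--Riemann operators as well. In that case both residues vanish by Lemma \ref{key}.

Now let $D=a(\nabla_1+T\nabla_2+w)$ have orientation $\epsilon$. Write $a=u|a|$, with $u$ unitary in $\cB$. Removing $u$ leaves $D^*D$ unchanged and conjugates $DD^*$ by a unitary, so we may assume that $a$ is positive. For $0\le s\le1$ put
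\[
D_s=(1-s+sa)\Big(\nabla_1+\big((1-s)\epsilon i+sT\big)\nabla_2+sw\Big).
\]
By the spectral mapping theorem and the convexity of a half plane, each $D_s$ is a Cauchy--Riemann operator of orientation $\epsilon$. Hence the two heat coefficients of $D=D_1$ are those of $D_0=\nabla_1+\epsilon i\nabla_2$. For this operator,
\[
D_0^*D_0=\Box_E+\epsilon i\,e[\delta_1(e),\delta_2(e)],\qquad
D_0D_0^*=\Box_E-\epsilon i\,e[\delta_1(e),\delta_2(e)].
\]
Lemma \ref{bochner} and (\ref{potential}), with $G=e$, give
\[
B_2(D_0^*D_0)=-B_2(D_0D_0^*)=-\epsilon\pi i\,\tau_0\big(e[\delta_1(e),\delta_2(e)]\big)=\frac\epsilon2\deg E.
\]
Together with (\ref{MS}), this establishes our main result.

\begin{theorem}\label{main}
Let $\cA$ be as in (I) or (II), let $E$ be any vector bundle, and let $D$ be any Cauchy--Riemann operator on $E$, of orientation $\epsilon$. Then
\[
B_2(\Delta_0)=\frac\epsilon2\deg E,\qquad B_2(\Delta_1)=-\frac\epsilon2\deg E.
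\]
In particular $\Index D=\epsilon\deg E$.
\end{theorem}

For $e=1$ and scalar $T$, this contains \cite[Theorem 4.1]{KM}. For $T=i$ and a Powers--Rieffel projection $e$, it gives the index in \cite[Theorem 6.1]{KM}. No Diophantine condition is needed there, because an index does not change when the inner products are replaced by equivalent ones.

\subsection{Necessity of the half plane condition}

Let $D$ be any elliptic first order operator on $E$. Let $v\in\cB$ and $D_s=D+sv$ for $s\in\R$. Differentiating (\ref{varD}) gives residues of symbols of order $-2$, and these involve only principal symbols. The result is
\begin{equation}\label{hessian}
\frac{d^2}{ds^2}B_2(D_s^*D_s)=\frac{d^2}{ds^2}B_2(D_sD_s^*)=\operatorname{Re}I(v,v),
\qquad I(v,v')=\int_{S^1}\tau_0(vd^{-1}v'd^{-1}).
\end{equation}
The form $I$ is symmetric and complex bilinear, and does not depend on $s$.

\begin{theorem}\label{converse}
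Suppose that $D$ is elliptic but is not a Cauchy--Riemann operator. Then $B_2((D+v)^*(D+v))$ takes every real value as $v$ runs through $\cB$.
\end{theorem}

\begin{proof}
Write $D$ as in (\ref{normal}), and define $\Sigma=\operatorname{sign}(\operatorname{Im}z)|_{z=T}$ by holomorphic functional calculus. Then $\lim_{R\to\infty}\int_{-R}^R(x+T)^{-1}dx=-\pi i\Sigma$. For $y,c\in\cB$, the substitution (\ref{line}) gives
\[
I(ay,a[T,c])=2\int_\R\tau_0\big(y\,[c,(x+T)^{-1}]\big)\,dx=-2\pi i\,\tau_0(y[c,\Sigma]).
\]
By hypothesis $\Sigma$ is not a scalar, so it is not central. Since $\tau_0$ is faithful, $I\ne0$. By polarization there is $v$ with $I(v,v)\neq0$, and after rescaling $I(v,v)=1$. By (\ref{hessian}), the function in the statement is a quadratic polynomial with positive leading coefficient on the line $\R v$, and with negative leading coefficient on the line $i\R v$. The two lines meet at $0$, so every real value is attained.
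\end{proof}

\subsection{The Riemann--Roch densities}

The elements $\cR(\Delta_0)$ and $\cR(\Delta_1)$ are the local densities behind Theorem \ref{main}. They do not see a twist by a flat line bundle.

\begin{proposition}
For $z\in\R^2$, the densities $\cR(\Delta_0)$ and $\cR(\Delta_1)$ are unchanged when $D$ is replaced by $D+d(z)$.
\end{proposition}

\begin{proof}
By additivity we may pass to $\widetilde D$ and assume that the module is free. The substitution $\delta_j\mapsto\delta_j+z_j$ respects products and formal adjoints, and it takes $D$ to $D+d(z)$. On symbols it is the translation $\xi\mapsto\xi+z$. Expanding $b(\xi+z,\lambda)$ in homogeneous terms, we see that $b_2$ is replaced by $b_2+(z\cdot\partial_\xi)b_1+\frac12(z\cdot\partial_\xi)^2b_0$. The two added terms have integral zero.
\end{proof}

For the operators of \cite{KM}, every complex $w$ arises from such a translation. This recovers the independence of $w$ proved in \cite[Theorem 5.1]{KM}.

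\section{Computing $B_2$ for a general second order operator}

Let $P$ be positively elliptic on $E$. We shall write $P$ as $D^*D$ plus a potential, which is a noncommutative form of Laplace's factorization of second order operators in two variables. Put $p(x)=p_2(x,1)=c_2x^2+c_1x+c_0$. The $c_j$ are selfadjoint, and $c_2$ is positive and invertible. Set
\begin{equation}\label{T}
G=\frac1\pi\int_\R p(x)^{-1}dx,\qquad
G_1=\frac1\pi\lim_{R\to\infty}\int_{-R}^Rx\,p(x)^{-1}dx,\qquad
T=(ic_2^{-1}-G_1)G^{-1}.
\end{equation}
Here $G$ is the positive invertible element that appears in (\ref{potential}).

We use the standard solution of Sylvester's equation. If $S\in\cB$ has spectrum in the open upper half plane, then $y\mapsto S^*y-yS$ is a bijection of $\cB$, with inverse
\begin{equation}\label{sylvester}
y\mapsto i\int_0^\infty e^{-itS^*}y\,e^{itS}\,dt .
\end{equation}
This follows by differentiating the integrand, which decays exponentially in every seminorm.

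The next lemma is a smooth version of the operator Fej\'er--Riesz theorem \cite{Rb}. We prove it by the companion matrix method \cite{GLR}. Integral formulas like (\ref{T}) are known for matrices from the Barnett--Lothe formalism in elasticity.

\begin{lemma}\label{factor}
The spectrum of $T$ lies in the open upper half plane, and $p(x)=(x+T^*)c_2(x+T)$.
\end{lemma}

\begin{proof}
Let
\[
M=\begin{pmatrix}0&1\\-c_2^{-1}c_0&-c_2^{-1}c_1\end{pmatrix}\in M_2(\cB).
\]
The matrix $z-M$ is invertible exactly when $p(z)$ is, and the $(1,2)$ entry of its inverse is $p(z)^{-1}c_2$. So $M$ has no real spectrum. Let $\Pi$ be its Riesz idempotent for the lower half plane. Deforming the contour to the real line gives $\Pi_{12}=\frac i2Gc_2$, which is invertible.

Put $Z=\Pi_{12}^{-1}(1-\Pi_{11})$. The first row of the equation $\Pi^2=\Pi$ says that the second row of $\Pi$ is $Z$ times its first row. Hence the range of $\Pi$ in $\cH_E\oplus\cH_E$ is the graph of $Z$. This graph is invariant under $M$, which means that $c_2Z^2+c_1Z+c_0=0$. The restriction of $M$ to the graph is similar to $Z$, so the spectrum of $Z$ lies in the lower half plane.

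The element $Y=c_2Z+Z^*c_2+c_1$ is selfadjoint, and so is $YZ=Z^*c_2Z-c_0$. Thus $YZ=Z^*Y$, and (\ref{sylvester}) with $S=-Z$ gives $Y=0$. It follows that $p(x)=(x-Z^*)c_2(x-Z)$. Finally, integrate $(x-Z)p(x)^{-1}=c_2^{-1}(x-Z^*)^{-1}$ over $[-R,R]$ and let $R\to\infty$. We get $G_1-ZG=ic_2^{-1}$, that is, $Z=-T$.
\end{proof}

Let $D_0=c_2^{1/2}(\nabla_1+T\nabla_2)$. By the lemma,
\[
P-D_0^*D_0=x_1\nabla_1+x_2\nabla_2+x_0
\]
with $x_j\in\cB$. Formal selfadjointness implies that $x_1$ and $x_2$ are selfadjoint. Define
\begin{equation}\label{D}
u=i\int_0^\infty e^{-itT^*}(x_2-x_1T)\,e^{itT}\,dt,\qquad D=D_0+c_2^{-1/2}u .
\end{equation}
Then $u$ is the unique solution of $T^*u-uT=x_2-x_1T$. Taking adjoints shows that $x_1-u^*$ solves the same equation. Hence
\[
u+u^*=x_1,\qquad T^*u+u^*T=x_2 .
\]
The left hand sides are the coefficients of $\nabla_1$ and $\nabla_2$ in $D^*D-D_0^*D_0$. So $P-D^*D$ has order zero. Theorem \ref{main} and (\ref{potential}) now yield the following formula.

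\begin{theorem}\label{second}
Let $P$ be any positively elliptic operator on $E$, and define $G$ and $D$ by (\ref{T}) and (\ref{D}). Then $\Phi=P-D^*D$ is a selfadjoint element of $\cB$, and
\[
B_2(P)=\frac12\deg E-\pi\,\tau_0(\Phi G).
\]
\end{theorem}

\section{The Gauss--Bonnet theorem for general metrics}

In this section we are in case (I), so $\theta$ is any irrational number.

\subsection{Dirac operators of frames}

A frame in the sense of \cite{DS1} is an invertible $2\times2$ matrix $(f_j^\mu)$ with selfadjoint entries in $\Ats$. The entries act on the right in \cite{DS1}, which amounts to replacing $\theta$ by $-\theta$. With $\sigma^1,\sigma^2$ the Pauli matrices, the Dirac operator of the frame is
\[
\mathcal D=\sum_{j,\mu}\sigma^j\Big(f_j^\mu\delta_\mu+\frac12\delta_\mu(f_j^\mu)\Big)
=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},
\]
where $D$ has principal symbol $\sum_\mu(f_1^\mu+if_2^\mu)\xi_\mu$. The Gauss--Bonnet conjecture of \cite{DS1} is the vanishing of $B_2(\mathcal D^2)$.

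Call the frame \emph{oriented} if $D$ is a Cauchy--Riemann operator. On the ordinary torus every frame has this property, by connectedness. On $\At$ it holds for every frame that can be joined to the standard one through frames with elliptic $D$. Indeed, the Riesz idempotent of the modulus for the lower half plane varies continuously along the path and is initially zero. It also holds for the frames $\operatorname{diag}(1,k)$ of \cite{DS2}, with $k$ positive and invertible, where $T=ik$.

\begin{theorem}\label{dirac}
For every oriented frame, $B_2(\mathcal D^2)=0$. On the other hand, let $e\ne0,1$ be a projection in $\Ats$. Then the Dirac operator of the frame $\operatorname{diag}(1,2e-1)$ is elliptic, and
\[
B_2(\mathcal D^2)=2\pi\|\delta_1(e)\|_2^2>0 .
\]
\end{theorem}

\begin{proof}
Since $B_2(\mathcal D^2)=B_2(D^*D)+B_2(DD^*)$, the first statement follows from Theorem \ref{main}.

For the second, put $\Sigma=2e-1$. In the notation of (\ref{omega}), $D=\delta_1+i\Sigma(\delta_2+\omega_2)$. Its principal symbol $d=\xi_1+i\Sigma\xi_2$ is invertible for $\xi\neq0$. Consider the family
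\[
D_s=\big((\nabla_1+i\nabla_2)\oplus(\nabla_1'-i\nabla_2')\big)+s\omega_1,
\]
for which $D=D_{-1}$, and put $f(s)=B_2(D_s^*D_s)+B_2(D_sD_s^*)$. Theorem \ref{main}, applied to the two summands, gives $f(0)=0$.

The element $\omega_1$ is selfadjoint and anticommutes with $\Sigma$. Hence $\Sigma D_s\Sigma=D_{-s}$, so $f$ is even. For the same reason $(\omega_1d^{-1})^2=\omega_1^2$ on $S^1$, and (\ref{hessian}) gives $f''=4\pi\tau_0(\omega_1^2)$. Therefore $f(-1)=2\pi\tau_0(\omega_1^2)=2\pi\|\delta_1(e)\|_2^2$. This is nonzero because $\ker\delta_1\cong C^\infty(S^1)$ contains no nontrivial projection.
\end{proof}

\subsection{Laplace--Beltrami operators}

We recall the definitions of \cite{HP}. A \emph{Riemannian metric} is a positive invertible matrix $g=(g_{ij})\in M_2(\Ats)$ such that the entries of $g$ and of $g^{-1}=(g^{ij})$ are selfadjoint. A \emph{density} is a positive invertible element $\nu\in\Ats$. The associated operator is
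\[
\Delta_{g,\nu}=\nu^{-1}\sum_{i,j}\delta_i\,h^{ij}\,\delta_j,\qquad h^{ij}=\nu^{1/2}g^{ij}\nu^{1/2}.
\]
It is nonnegative for the inner product $\tau_0(v^*\nu u)$, and its kernel is $\C$. The Laplace--Beltrami operator $\Delta_g$ is obtained by choosing
\[
\nu=\nu(g)=\exp\big(\tfrac12\tr\log g\big),
\]
where $\tr:M_2(\Ats)\to\Ats$ is the sum of the diagonal entries. We write $\zeta_{g,\nu}$ and $\zeta_g$ for the zeta functions. A second natural density, which occurs in Ponge's integration formula \cite{Po}, is
\[
\tilde\nu(g)=\frac1{2\pi}\int_{S^1}\Big(\sum_{i,j}g^{ij}\xi_i\xi_j\Big)^{-1}.
\]

\begin{lemma}\label{structure}
Let $g$ be a Riemannian metric and let $k=\tilde\nu(g)^{1/2}$. Then $g=k\hat gk$, where $\hat g$ is a positive matrix of determinant one whose entries are selfadjoint and commute with each other.
\end{lemma}

\begin{proof}
We have $g_{21}=g_{12}^*=g_{12}$. The matrix
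\[
g'=g_{11}^{-1/2}\,g\,g_{11}^{-1/2}=\begin{pmatrix}1&b\\b&c\end{pmatrix}
\]
is again a Riemannian metric. Its Schur complement $s=c-b^2$ is positive and invertible, and the $(1,2)$ entry of its inverse is $-bs^{-1}$. This entry is selfadjoint, so $b$ commutes with $s$ and with $c$. Thus $g''=s^{-1/2}g'$ has commuting selfadjoint entries and determinant one.

Write $g_{11}^{1/2}s^{1/4}=k_0u$, with $k_0$ positive and $u$ unitary, and put $\hat g=ug''u^*$. Then $g=k_0\hat gk_0$, and so $\tilde\nu(g)=k_0\tilde\nu(\hat g)k_0$. In the commutative algebra generated by the entries of $\hat g$, the usual integral gives $\tilde\nu(\hat g)=(\det\hat g)^{1/2}=1$. Hence $k_0=k$.
\end{proof}

Given $g$ and $\nu$, set
\[
\kappa=\nu^{1/2}\tilde\nu(g)^{-1}\nu^{1/2},\qquad
h(\xi)=\sum_{i,j}h^{ij}\xi_i\xi_j,\qquad
y(\xi)=i\big(\delta_1(\kappa)\xi_2-\delta_2(\kappa)\xi_1\big).
\]
Note that $y(\xi)$ is selfadjoint.

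\begin{theorem}\label{defect}
For every Riemannian metric $g$ and every density $\nu$,
\begin{equation}\label{defectformula}
\zeta_{g,\nu}(0)+1=-\frac14\int_{S^1}\big\|h(\xi)^{-1/2}\,y(\xi)\,h(\xi)^{-1/2}\big\|_2^2 .
\end{equation}
This vanishes if and only if $\nu$ is a scalar multiple of $\tilde\nu(g)$.
\end{theorem}

\begin{proof}
The operator $\Delta_{g,\nu}$ is unitarily equivalent to the positively elliptic operator $P=\nu^{-1/2}\sum\delta_ih^{ij}\delta_j\,\nu^{-1/2}$ on $\cH_0$. So the left hand side is $B_2(P)$. We shall show that $P$ is the average of two operators to which Theorem \ref{main} applies.

With $k$ and $\hat g$ as in Lemma \ref{structure}, write
\[
\hat g^{-1}=\begin{pmatrix}\alpha&\beta\\\beta&\gamma\end{pmatrix},\qquad\alpha\gamma-\beta^2=1,\qquad m=k^{-1}\nu^{1/2}.
\]
Then $h^{ij}=m^*\hat g^{ij}m$ and $\kappa=m^*m$. Define
\[
D_\pm=\alpha^{-1/2}\big(\alpha\,m\,\delta_1+(\beta\pm i)\,m\,\delta_2\big)\nu^{-1/2}.
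\]
The modulus of $D_\pm$ is $k\alpha^{-1}(\beta\pm i)k^{-1}$. Since $\alpha>0$ and $\beta=\beta^*$ commute, $D_\pm$ is a Cauchy--Riemann operator of orientation $\pm1$. Multiplying out, and using $\alpha^{-1}(\beta^2+1)=\gamma$, we find
\[
D_\pm^*D_\pm=P\pm X,\qquad
X=i\nu^{-1/2}\big(\delta_1(\kappa)\delta_2-\delta_2(\kappa)\delta_1\big)\nu^{-1/2}.
\]
The operator $X$ is formally selfadjoint and of first order. Its principal symbol is $\nu^{-1/2}y\,\nu^{-1/2}$, while that of $P$ is $\nu^{-1/2}h\,\nu^{-1/2}$.

Let $P_s=P+sX$ and $f(s)=B_2(P_s)$. By Theorem \ref{main}, $f(1)=f(-1)=0$. By Lemma \ref{variation},
\[
f''(s)=\frac12\res\big(XP_s^{-1}XP_s^{-1}\big)=\frac12\int_{S^1}\tau_0\big(yh^{-1}yh^{-1}\big),
\]
because the symbol under the residue has order $-2$. So $f''$ is constant and $f(s)=\frac12f''\cdot(s^2-1)$. Setting $s=0$ gives (\ref{defectformula}).

The integral vanishes exactly when $\delta_1(\kappa)=\delta_2(\kappa)=0$. This means that $\kappa$ is a scalar $c$, that is, $\nu=c\,\tilde\nu(g)$.
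\end{proof}

It remains to decide when $\nu(g)$ is proportional to $\tilde\nu(g)$. For this we need the case of equality in the inequality of Hiai and Petz \cite{HiP} between the Umegaki and the Belavkin--Staszewski relative entropies. This is known (see \cite{HM} for matrices), and we include a proof in the form we use.

\begin{lemma}\label{entropy}
Let $X,Y\in M_2(\At)$ be positive and invertible. If
\[
\tau_0\big(X\log(X^{1/2}Y^{-1}X^{1/2})\big)=\tau_0\big(X(\log X-\log Y)\big),
\]
then $XY=YX$.
\end{lemma}

\begin{proof}
We use $-\log x=\int_0^\infty\big((x+t)^{-1}-(1+t)^{-1}\big)dt$. Apply this first to $X^{-1/2}YX^{-1/2}$. Then apply it to the positive operator $L_YR_X^{-1}$ on $L^2(M_2(\At),\tau_0)$, and take the expectation in the vector $X^{1/2}$. The left side minus the right side in the statement becomes $\int_0^\infty(\phi(t)-\psi(t))\,dt$, where
\[
\phi(t)=\tau_0\big(X(Y+tX)^{-1}X\big),\qquad\psi(t)=\big\langle(L_Y+tR_X)^{-1}X,X\big\rangle .
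\]
Put $W=(Y+tX)^{-1}X$ and $S=(L_Y+tR_X)^{-1}X$. Then $YS+tSX=X$. Also $YW+tW^*X=X$, because $W^*X=XW$. Expanding the squares and using these two relations gives
\[
\|Y^{1/2}(W-S)\|_2^2+t\,\|(W^*-S)X^{1/2}\|_2^2=\phi(t)-2\psi(t)+\psi(t)=\phi(t)-\psi(t).
\]
So the continuous function $\phi-\psi$ is nonnegative. If its integral is zero, then $W=S=W^*$ for all $t>0$. Thus $X$ commutes with $(Y+tX)^{-1}$, and hence with $Y$.
\end{proof}

\begin{theorem}\label{GB}
For every Riemannian metric $g$ on the noncommutative two torus,
\[
\zeta_g(0)+1\le0 ,
\]
and equality holds if and only if the entries of $g$ commute with each other. Every value in $(-\infty,0]$ is attained by a diagonal metric.
\end{theorem}

\begin{proof}
The inequality is contained in Theorem \ref{defect}. If the entries commute, then $\nu(g)=(\det g)^{1/2}=\tilde\nu(g)$, and equality holds.

Conversely, suppose that equality holds. Write $g=k\hat gk$ as in Lemma \ref{structure}. By Theorem \ref{defect}, $\nu(g)=ck^2$ for a scalar $c>0$. Put
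\[
K=\operatorname{diag}(k^2,k^2),\qquad Q=\log g-\log K-\log\hat g .
\]
Since $\tr\log\hat g=\log\det\hat g=0$, we have $\tr Q=2\log c$. The Fuglede--Kadison determinant $x\mapsto\exp\tau_0(\log|x|)$ is multiplicative on invertible elements \cite{FuK}, so $\tau_0(Q)=0$. Hence $c=1$ and $\tr Q=0$. Consequently
\[
\tau_0(KQ)=\tau_0(k^2\tr Q)=0 .
\]
This is the hypothesis of Lemma \ref{entropy} for $X=K$ and $Y=\hat g^{-1}$. So $k$ commutes with the entries of $\hat g$, and the entries $k^2\hat g_{ij}$ of $g$ commute with each other.

For the last statement, start with the metric
\[
g=\operatorname{diag}(3+U+U^*,\ 3+V+V^*).
\]
Its entries do not commute, since their commutator contains $UV$ with coefficient $1-e^{2\pi i\theta}$. So the element $\kappa$ attached to $g$ and $\nu(g)$ is not a scalar. Suppose that $\delta_2(\kappa)\ne0$; otherwise exchange the roles of $U$ and $V$ in what follows.

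Let $\sigma_n$ be the trace preserving automorphism with $\sigma_n(U)=U$ and $\sigma_n(V)=U^nV$. It satisfies $\delta_1\sigma_n=\sigma_n(\delta_1+n\delta_2)$. Applying $\sigma_n$ to the entries of $g$ replaces $\kappa$ and $h(\xi)$ by their images. With $H=\max_{S^1}\|h(\xi)\|$, formula (\ref{defectformula}) gives
\[
\zeta_{\sigma_n(g)}(0)+1\le-\frac{\pi}{4H^2}\,\|\delta_1(\kappa)+n\delta_2(\kappa)\|_2^2\longrightarrow-\infty .
\]
The segment from the identity matrix to $\sigma_n(g)$ consists of diagonal Riemannian metrics, and (\ref{defectformula}) is continuous along it. Hence every intermediate value is attained.
\end{proof}

\end{document}
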